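\documentclass[aps,pra,notitlepage,onecolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{An optimal Solovay--Kitaev theorem for quantum signal processing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Quantum signal processing (QSP) approximates functions of an unknown signal by products of oracles and fixed gates. Rossi recently gave a Solovay--Kitaev theorem for this setting, with circuits of length $O(\log^{c}(1/\varepsilon))$ over a finite gate set, where $c\approx12.7$ for single-variable symmetric QSP.

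We determine the optimal length. For analytic $\SU(d)$-valued functions of $m$ periodic signals it is $\Theta(\log^{m+1}(1/\varepsilon))$, so that $c=2$ for standard QSP. The bound holds for every universal inverse-closed gate set, with no ancillas and no spectral gap assumption, even though the optimal cost of a single gate is not known in this generality. It also holds for all analytic oracles that embed the signal torus, up to phase. This condition is necessary for any polylogarithmic bound, and it does not follow from density. For the standard multivariable oracles we further show that the optimal number of oracle calls is $\Theta(\log^{m}(1/\varepsilon))$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A quantum signal processing (QSP) circuit \cite{lc17,gslw19} multiplies fixed gates with an oracle that depends on an unknown signal, and so computes a unitary-valued function of that signal. When the fixed gates come from a finite set, the circuit is a word over a finite alphabet, and one can ask how long a word is needed to approximate a given function. For constant functions this is the subject of the Solovay--Kitaev theorem (SKT) \cite{dn06}. Rossi \cite{rossi25} lifted the net refinement behind the SKT to functions. Assuming a `compatible commutator,' which he proposes for symmetric single-variable QSP, he obtains length $O(\log^c(1/\varepsilon))$, with $c=\log17/\log(5/4)\approx12.7$ in that case. He asks for better exponents, for lower bounds, and for versions in several variables and in $\SU(d)$.

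Counting suggests an answer to all of these questions. Write $N=\log(1/\varepsilon)$. An analytic function of $m$ variables has about $N^m$ Fourier coefficients larger than $\varepsilon$, each carrying about $N$ digits, so a word describing it should have about $N^{m+1}$ letters. There are two obstacles to attaining this. The exact factorization theory of QSP is unavailable for several variables or unusual oracles. And over a general gate set the best known cost of one $N$-digit gate is about $N^{1.44}$ \cite{kuperberg23}, so even a perfect factorization would give words that are too long.

In this work we overcome both obstacles and show that $N^{m+1}$ is the correct order. The main idea is to share the expensive part of gate synthesis among many Fourier coefficients.

\subsection{Problem setup}

\noindent Fix $d\ge2$ and $m\ge1$. Let $\mathbb{T}^m=(\mathbb{R}/2\pi\mathbb{Z})^m$, $\g=\mathfrak{su}(d)$, and $\Ad(U)X=UXU^{-1}$. Approximation always means uniform approximation in the operator norm unless another norm is named.

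\begin{definition}[Instruction sets and words]\label{def:ins}
An \emph{instruction set} $\Sigma=\mathcal{G}\cup\{W_1^{\pm1},\dots,W_q^{\pm1}\}$ consists of
\begin{enumerate}[label=(\alph*)]
\item a finite set of \emph{gates} $\mathcal{G}=\mathcal{G}^{-1}$ generating a dense subgroup of $\SU(d)$, and
\item real-analytic \emph{oracles} $W_i:\mathbb{R}^m\to\SU(d)$ such that $\Ad(W_i)$ is $2\pi$-periodic in each variable.
\end{enumerate}
A \emph{word} $w$ is a pointwise product of elements of $\Sigma$. Its length $|w|$ counts gates and oracles together. A \emph{gate word} contains no oracles. We call $\Sigma$ \emph{regular} if
\[
\Phi=(\Ad(W_1),\dots,\Ad(W_q)):\mathbb{T}^m\to\End(\g)^q
\]
is injective and has injective derivative everywhere.
\end{definition}

The \emph{standard oracles} are $W_j=e^{i\theta_j\sigma_x/2}$ for $j=1,\dots,m$, with $d=2$. They are regular. For $m=1$, setting $x=\cos(\theta/2)$ gives the usual oracle $e^{i\arccos(x)\sigma_x}$. In general the oracles need not commute, have a fixed axis, or be polynomial.

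\begin{definition}[Analytic targets]
For $\tau>0$ and $M>1$, let $\mathcal{F}(\tau,M)$ be the set of null-homotopic maps $F:\mathbb{T}^m\to\SU(d)$ that extend holomorphically to $\{\max_j|\mathrm{Im}\,\theta_j|<\tau\}$ with norm at most $M$.
\end{definition}

\begin{remark}[On the choice of targets]
The theorem of \cite{rossi25} is stated for a Lipschitz class, but the discussion there confines the polylogarithmic rate to analytic targets. Some such restriction is needed. A Lipschitz class has $e^{\Omega(1/\varepsilon)}$ members that are $\varepsilon$-separated \cite{kt59}, which forces length $\Omega(1/\varepsilon)$ in the worst case. The homotopy condition is automatic for $m\le2$. For larger $m$ it loses nothing: if $F$ is a uniform limit of words, then $Fw^{-1}$ is periodic and null-homotopic for a word $w$ close enough to $F$.
\end{remark}

\subsection{Main results}

\begin{theorem}[An optimal SKT for QSP; Thms.~\ref{thm:main} and \ref{thm:lower}]\label{thm:intro}
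Let $\Sigma$ be regular. Every $F\in\mathcal{F}(\tau,M)$ is within $\varepsilon$ of a word of length $O(\log^{m+1}(1/\varepsilon))$, with a constant depending only on $\Sigma,\tau,M$. Some $F\in\mathcal{F}(\tau,M)$ requires length $\Omega(\log^{m+1}(1/\varepsilon))$ for all small $\varepsilon$.
\end{theorem}

\begin{theorem}[Regularity is necessary; Thm.~\ref{thm:irregular}]
If $\Sigma$ is not regular, then some $F\in\mathcal{F}(\tau,M)$ either is not a limit of words or requires length $\Omega(\varepsilon^{-1/2})$.
\end{theorem}

\begin{theorem}[Optimal oracle length; Thms.~\ref{thm:lower} and \ref{thm:oracle}]
For the standard oracles in $m$ variables, the worst-case number of oracle calls needed on $\mathcal{F}(\tau,M)$ is $\Theta(\log^m(1/\varepsilon))$.
\end{theorem}

We approximate the whole unitary, and no compatible commutator is assumed. The scalar problem of \cite{rossi25} is recovered in Cor.~\ref{cor:standard}. The table compares total lengths for analytic targets over an arbitrary gate set.

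\begin{center}
\begin{tabular}{lll}
\hline
Source & Setting & Length\\
\hline
Rossi \cite{rossi25} & standard oracle, $m=1$ & $O(N^{12.7})$\\
Exact QSP \cite{gslw19} with Kuperberg \cite{kuperberg23}\quad{} & standard oracle, $m=1$ & $O(N^{2.441})$\\
This work & standard oracle, $m=1$ & $\Theta(N^2)$\\
This work & regular oracles, all $m,d$\quad{} & $\Theta(N^{m+1})$\\
\hline
\end{tabular}
\end{center}

\begin{remark}[Outline of the proof]
Near the identity, multiplying words adds their logarithms, conjugating by oracles shifts their frequencies, and taking commutators with small gates rescales them. The proof uses these operations in three stages.
\begin{enumerate}[label=(\arabic*)]
\item We take $e^\ell$ gate words of length $O(\ell)$, with minimum distance about $e^{-s}$. The quotient of the closest pair is a short word of size about $e^{-s}$. Commutators with it shrink the whole set until it behaves linearly. Poor separation thus supplies the small gates needed to cope with it.
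\item A linear combination of $O(s/\ell)$ such `digits,' with fixed random weights, can represent any coefficient to precision $e^{-O(s)}$. The weights are expensive, but they are the same for every coefficient, so we apply each of them once to a whole Fourier series. This gives the optimal length at $N=s^{3/2}$.
\item Optimality at precision $e^{-N}$ implies optimality at $e^{-N^{5/4}}$, up to a constant factor. A bounded number of such steps finishes the proof.
\end{enumerate}
\end{remark}

\subsection{Prior work}

\subsubsection{Quantum signal processing in one and several variables}

\noindent For one standard oracle, exact QSP \cite{gslw19} approximates an analytic target with $O(N)$ oracle calls and continuous phases. The multivariable ansatz of \cite{rc22} has no comparable characterization \cite{nemeth23}, although single-qubit circuits can approximate continuous multivariate functions \cite{ps24}. Recent work obtains general multivariate transformations by enlarging the workspace \cite{laneve25,low26,jing26,wang26}. For example, the circuits of \cite{jing26} use a number of queries linear in the degree, with a register that grows with the degree. Those results concern a different model from ours, in which the dimension is fixed and every discrete gate is counted. Oswald and Shingel \cite{os06} give rates, in terms of degree, for approximating $\SU(d)$-valued loops by polynomial loops.

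Two of our preliminary steps adapt known ideas. Lem.~\ref{lem:slow} is a quantitative form of the density arguments used for loop groups \cite{ps86} and in ensemble control \cite{lk06}. The fixed-point argument in Lem.~\ref{lem:sweep} follows the $\ell^1$ approach to infinite QSP of Dong, Lin, Ni, and Wang \cite{dlnw24}.

\subsubsection{Gate approximation}

\noindent For a general gate set, the best SKT exponent we know of is Kuperberg's $1.44042\ldots$ \cite{kuperberg23}. We use his theorem, and also his distinction between rough and precise steps. Exponent $1$ follows from a spectral gap \cite{hrc02}, which is known for gates with algebraic entries \cite{bg08,bg12} and, to our knowledge, remains open in general. For algebraic gates and one standard oracle, the upper bound $O(N^2)$ therefore already follows from exact QSP. Our contribution is to remove the condition on the gates and to allow all $m$, $d$, and regular oracles.

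Sharing subcircuits in order to meet a counting bound goes back to Lupanov \cite{lupanov58}. Synthesis costs can also be amortized using ancillas and state injection \cite{zhang26}, which are unavailable here. Our random weights follow Kaufman's Fourier proof of Marstrand's projection theorem \cite{kaufman68}. Our lower bounds are metric entropy arguments in the style of \cite{kt59}.

\section{On synthesizing many gates at once}\label{sec:gates}

\noindent Throughout, $C,c>0$ and implied constants may depend on $\Sigma$ and on the widths $\rho$ introduced below, but never on a precision or on the function being approximated. We write $D=d^2-1$, $\norm{\cdot}$ for the operator norm, and $|\cdot|$ for the Frobenius norm on $\g$. We rely on two results about gates.

\begin{theorem}[Kuperberg, Thm.~1.1 of \cite{kuperberg23}]\label{thm:kup}
For every $\alpha>\log2/\log\frac{1+\sqrt5}{2}=1.44042\ldots$, each element of $\SU(d)$ is within $e^{-n}$ of a gate word of length $O(n^\alpha)$. We use $\alpha=3/2$ unless stated otherwise.
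\end{theorem}

\begin{theorem}[Breuillard, Cor.~1.9 of \cite{breuillard08}]\label{thm:br}
There are $n_0,\epsilon_1>0$, depending only on $d$, with the following property. Suppose a finite subset of $\mathrm{GL}_d(\mathbb{C})$ generates a group that is not virtually solvable. For every sufficiently small $\delta>0$ there are words $a,b$ of length at most $n_0$ in this set such that every nontrivial reduced word in $a,b$ of length at most $(\log\delta^{-1})^{\epsilon_1}$ has distance at least $\delta$ from the identity, in a fixed Riemannian metric.
\end{theorem}

A dense subgroup of $\SU(d)$ is not virtually solvable, so Thm.~\ref{thm:br} applies to $\mathcal{G}$. Without this theorem our argument still gives every exponent larger than $m+1$ (Rem.~\ref{rem:nobr}).

The adjoint representation is absolutely irreducible. By Burnside's theorem and density, we can fix a finite set $\mathcal{U}$ of gate words such that $\Ad(\mathcal{U})$ spans $\End(\g)$. As $\g$ has trivial center, compactness gives, for all unit vectors $X,Y\in\g$,
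\begin{equation}\label{eq:span}
\max_{u\in\mathcal{U}}|X\cdot\Ad(u)Y|\ge c,\qquad \max_{u\in\mathcal{U}}|[X,\Ad(u)Y]|\ge c.
\end{equation}

\begin{definition}[Analytic norms]
For a matrix-valued function $f$ on $\mathbb{T}^m$ and a \emph{width} $\rho>0$, let
\[
\norm{f}_\rho=\sum_{k\in\mathbb{Z}^m}\norm{\hat f(k)}\,e^{\rho|k|},\qquad |k|=\textstyle\sum_j|k_j|.
\]
This is a Banach algebra norm that increases with $\rho$ and dominates the uniform norm. Let $\g_\rho$ be the space of $\g$-valued functions of finite norm. A word is \emph{balanced} if each oracle occurs as often as its inverse.
\end{definition}

Shifting a signal by $2\pi$ multiplies each oracle by a constant root of unity. Balanced words are therefore periodic, and they have finite norm at all widths below a threshold that depends only on the oracles. We work below this threshold.

\begin{lemma}[Products near the identity]\label{lem:prod}
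Let $h_1,\dots,h_n\in\g_\rho$ and $\mathcal{E}(h_1,\dots,h_n)=\log(e^{h_1}\cdots e^{h_n})-\sum_ih_i$. On the ball $\sum_i\norm{h_i}_\rho\le\sigma$, with $\sigma\le c$, the map $\mathcal{E}$ takes values in $\g_\rho$, is bounded by $C\sigma^2$, and is $C\sigma$-Lipschitz for the sum norm. The constants do not depend on $n$.
\end{lemma}
\begin{proof}
For arbitrary complex matrix functions with $\sum_i\norm{h_i}_\rho<1/2$, the product is within $e^{1/2}-1<1$ of $I$. Hence $\mathcal{E}$ is holomorphic and uniformly bounded on that ball. It vanishes to second order at $0$, and Cauchy's estimates give both bounds. Finally, the logarithm of an element of $\SU(d)$ close to $I$ lies in $\g$.
\end{proof}

In particular, changing or deleting factors changes such a product by at most $C$ times the total change in the $h_i$, measured at any width $\rho'\le\rho$.

\begin{lemma}[Rescaling by commutators]\label{lem:gadget}
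There are $\lambda_0,r_0>0$ for which the following operations on balanced words exist. Here $h,h'\in\g_\rho$ have norm at most $r_0$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Precise rescaling.} For $0<\lambda\le\lambda_0$ and $t\in[-1,1]$ there is an operation $\mathcal{M}_{\lambda,t}$ with
\[
|\mathcal{M}_{\lambda,t}(w)|\le C|w|+C\log^{3/2}(1/\lambda),\qquad
\norm{\log\mathcal{M}_{\lambda,t}(e^h)-\lambda th}_\rho\le C\lambda\norm{h}_\rho(\lambda+\norm{h}_\rho).
\]
\item \emph{Rough rescaling.} Let $y$ be a gate word with $0<\lambda=\norm{y-I}\le\lambda_0$. There is an operation $\Gamma_y$ with $|\Gamma_y(w)|\le C(|w|+|y|)$, and a map $A\in\End(\g)$ with $\norm{A}\le C\lambda$ and $\norm{A^{-1}}\le C/\lambda$, such that
\[
\norm{\log\Gamma_y(e^h)-Ah}_\rho\le C\lambda\norm{h}_\rho^2,\qquad
\norm{\log\Gamma_y(e^h)-\log\Gamma_y(e^{h'})}_\rho\ge c\lambda\norm{h-h'}_\rho.
\]
\end{enumerate}
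\end{lemma}
\begin{proof}
Both operations have the form
\[
\Gamma(w)=\prod_a u_a\,(y_awy_a^{-1}w^{-1})\,u_a^{-1},
\]
with boundedly many factors, gate words $u_a$ of bounded length, and gate words $y_a$ with $\norm{y_a-I}\le C\lambda$. The map $h\mapsto\log\Gamma(e^h)$ is holomorphic and $O(\lambda)$ on the complex unit ball. It vanishes at $0$, where its derivative is $A=\sum_a\Ad(u_a)(\Ad(y_a)-1)$. By Cauchy's estimates, on the ball of radius $\sigma\le1/2$ it differs from $A$ by a map that is $O(\lambda\sigma^2)$ and $O(\lambda\sigma)$-Lipschitz. It remains to choose $A$.

(a) The operators $\Ad(u)\ad(Y)$, for $u\in\mathcal{U}$ and $Y\in\g$, span a left ideal of $\End(\g)$ with no common kernel. This ideal is all of $\End(\g)$, so we can fix an identity $\sum_a\Ad(u_a)\ad(Y_a)=1$. Use Thm.~\ref{thm:kup} to choose $y_a$ within $\lambda^2$ of $e^{\lambda tY_a}$. Then $A=\lambda t+O(\lambda^2)$.

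(b) For a unit vector $Y$, the operators $\Ad(u)\ad(\Ad(u')Y)$, with $u,u'$ gate words, span a nonzero two-sided ideal, hence all of $\End(\g)$. Some integer combination of them is therefore invertible, and it stays invertible as $Y$ varies in a neighborhood. By compactness, finitely many combinations serve all $Y$, with uniformly bounded inverses. Take the combination serving $Y=\log y/|\log y|$, and realize it with factors $y_a=u'y^{\pm1}u'^{-1}$, repeated according to the coefficients. Then $A$ is $|\log y|$ times that combination, plus $O(\lambda^2)$. This gives the bounds on $A^{\pm1}$, and the last inequality follows for small $r_0$.
\end{proof}

\begin{lemma}[Short words at very small scales]\label{lem:digits}
There are $c_1,C_1>0$ such that, for every large integer $\ell$, some integer $s\in[c_1\ell,\ell^{C_1}]$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every integer $J\ge1$ there is a gate word $y_J$ of length $O(J^2\ell)$ with $\norm{y_J-I}=e^{-Js+O(J)}$.
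\item For every integer $K\ge1$ there are a number $\zeta=e^{-Ks+O(K)}$ and an $e^{-2s}$-separated subset $S$ of the unit ball of $\g$, with $|S|\ge e^\ell$, such that $e^{\zeta\sigma}$ is a gate word of length $O(K^2\ell)$ for each $\sigma\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Thm.~\ref{thm:br} with $\log\delta^{-1}=(4\ell)^{1/\epsilon_1}$. The $4^\ell$ positive words of length $2\ell$ in $a,b$ are $c\delta$-separated. A fixed fraction of them lie in a single ball of small constant radius. Translating by one of these words gives a set $S_1$ of at least $e^\ell$ gate words of length $O(\ell)$ whose logarithms have norm at most $r_0$. Define $s$ so that the minimum distance in $S_1$ lies in $[e^{-s},e^{1-s})$. Separation gives $s\le\ell^{C_1}$, and the volume bound $e^\ell\le Ce^{Ds}$ gives $s\ge c_1\ell$.

(a) Let $y_1$ be the quotient of a closest pair in $S_1$. For $J>1$, let $y_J$ be the group commutator of $y_{\lfloor J/2\rfloor}$ and $uy_{\lceil J/2\rceil}u^{-1}$, with $u$ chosen by the second part of (\ref{eq:span}). Recall that
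\[
\log(e^Xe^Ye^{-X}e^{-Y})=[X,Y]+O\big(|X||Y|(|X|+|Y|)\big).
\]
So $\norm{y_J-I}$ is within a constant factor of $\norm{y_{\lfloor J/2\rfloor}-I}\,\norm{y_{\lceil J/2\rceil}-I}$. Since $s$ is large, induction gives $|\log\norm{y_J-I}-J\log\norm{y_1-I}|\le C(J-1)$. The recursion has depth $\lceil\log_2J\rceil$, and each level at most quadruples the length and adds a constant.

(b) Put $\lambda=\norm{y_K-I}$. By Lem.~\ref{lem:gadget}(b), the vectors $\log\Gamma_{y_K}(x)$, for $x\in S_1$, have norm at most $C\lambda$ and are $c\lambda e^{-s}$-separated. Divide them by $\zeta=C\lambda$.
\end{proof}

When $s\gg\ell$, the set $S$ is sparse and we know little about its shape. The next lemma shows that its entropy can still be used with only a constant loss. The weights $t_i$ in it are scalars, which will let them commute with conjugation by oracles.

\begin{lemma}[Fixed weights for sparse digits]\label{lem:weights}
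Fix $K_1\ge1$. Let $\ell$ be large, let $s\ge c_1\ell$, and let $S$ be an $e^{-2s}$-separated subset of the unit ball of $\g$ with $|S|\ge e^\ell$. There are real numbers $t_1,\dots,t_r$, with $r=O(s/\ell)$ and $|t_i|\le e^{(D+5)s}$, such that every point of the unit ball is within $e^{-K_1s}$ of a sum $\sum_it_i\sigma_i$ with all $\sigma_i\in\Ad(\mathcal{U})S$.
\end{lemma}
\begin{proof}
\emph{Step 1: avoiding concentration near hyperplanes.} Put $\eta_j=e^{-(3+j)s}$. Let $j$ be least such that the $\eta_j$-neighborhood of some $j$-dimensional affine subspace $V$ contains at least $|S|^{(j+1)/(D+1)}$ points of $S$. Let $S'$ be the set of these points. The value $j=D$ qualifies, and $j=0$ does not, by separation. Fix a unit vector $v$ parallel to $V$.

Given a unit vector $\xi$, use (\ref{eq:span}) to pick $u\in\mathcal{U}$ with $|\xi\cdot\Ad(u)v|\ge c$. For any real $a$, the points $x\in S'$ with $|\xi\cdot\Ad(u)x-a|\le\eta_j$ lie within $C\eta_j\le\eta_{j-1}$ of an affine hyperplane of $V$. By minimality of $j$, they form at most a fraction $|S|^{-1/(D+1)}$ of $S'$. Thus, for independent uniform $x,x'\in S'$,
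\begin{equation}\label{eq:noncon}
\Pr\big[\,|\xi\cdot\Ad(u)(x-x')|\le e^{-(D+3)s}\,\big]\le e^{-\ell/(D+1)}.
\end{equation}

\emph{Step 2: Fourier decay.} Set
\[
\Xi=e^{(D+4)s},\qquad \eta=e^{-(K_1+D+5)s},\qquad k=\lceil D(D+2)(K_1+D+7)s/\ell\rceil.
\]
Let $Y=\sum_{i\le k}\sum_{u\in\mathcal{U}}\gamma_{iu}\Ad(u)x_{iu}$, where the $\gamma_{iu}$ are standard Gaussians, the $x_{iu}$ are uniform in $S'$, and all are independent. Let $Y'$ use the same $\gamma$ and an independent copy of $x$. Given $\gamma$, the characteristic function of $Y-Y'$ is $\varphi(\xi)=|\mathbb{E}_xe^{i\xi\cdot Y}|^2\ge0$. Its mean over $\gamma$ is
\[
\mathbb{E}_\gamma\varphi(\xi)=\prod_{u\in\mathcal{U}}\Big(\mathbb{E}_{x,x'}\,e^{-(\xi\cdot\Ad(u)(x-x'))^2/2}\Big)^k.
\]
For $|\xi|>\Xi$, apply (\ref{eq:noncon}) to one value of $u$ and bound the other factors by $1$. This gives
\begin{equation}\label{eq:decay}
\mathbb{E}_\gamma\varphi(\xi)\le\big(e^{-\ell/(D+1)}+\exp(-e^{2s}/2)\big)^k\le e^{-k\ell/(D+2)}\le e^{-D(K_1+D+7)s}.
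\end{equation}

\emph{Step 3: filling a ball.} In orthonormal coordinates let $\Delta(z)=\prod_{j=1}^D\max(0,1-|z_j|/\eta)$. This is the characteristic function of a random vector $\xi$ with a product Fej\'er density. Define
\[
f(z)=\mathbb{E}_{x,x'}\Delta(Y-Y'-z)=\mathbb{E}_\xi[\varphi(\xi)\cos(\xi\cdot z)],\qquad
\mathcal{R}=\mathbb{E}_\xi[\varphi(\xi)\mathbf{1}_{|\xi|>\Xi}].
\]
By (\ref{eq:decay}) and Markov's inequality, we can fix $\gamma$ with $\mathcal{R}\le3e^{-D(K_1+D+7)s}$ and $\sum|\gamma_{iu}|\le Ck$. The values of $Y$ are then covered by $(Ck/\eta)^D$ disjoint cubes of side $\eta/2$. By Cauchy--Schwarz, $Y$ and $Y'$ share a cube with probability at least $(Ck/\eta)^{-D}$. Hence $f(0)\ge(c\eta/k)^D\ge e^{-D(K_1+D+6)s}$.

If $|z|\le1/\Xi$, then $\cos(\xi\cdot z)\ge1/2$ for $|\xi|\le\Xi$, so $f(z)\ge\frac12f(0)-\frac32\mathcal{R}>0$. Some value of $Y-Y'$ therefore lies within $\sqrt D\,\eta$ of $z$. Multiplying by $\Xi$ proves the lemma, with weights $\pm\Xi\gamma_{iu}$.
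\end{proof}

\section{Constructing words of optimal length}\label{sec:construct}

\noindent In this section $\Sigma$ is regular. We begin with a slow approximation, use it to imitate diagonal oracles, and then improve the rate in stages. Let $E_{ab}$ denote matrix units. Put $X_0=E_{12}-E_{21}$ and $Z_j=\mathrm{diag}(e^{i\theta_j},e^{-i\theta_j},1,\dots,1)$, and note that
\begin{equation}\label{eq:Z}
Z_j=\exp\!\big(\tfrac\pi2(e^{i\theta_j}E_{12}-e^{-i\theta_j}E_{21})\big)\exp\!\big(-\tfrac\pi2X_0\big).
\end{equation}

\begin{lemma}[Density at a polynomial rate]\label{lem:slow}
There is $\rho_1>0$ such that, for each fixed $\g$-valued trigonometric polynomial $p$ and all $\eta\in(0,1/2)$, the following hold in the norm $\norm{\cdot}_{\rho_1}$.
\begin{enumerate}[label=(\alph*)]
\item $p$ is within $\eta$ of a finite sum $\sum_i\Ad(Q_i)z_i$, with words $Q_i$ and constants $z_i\in\g$.
\item $e^p$ is within $\eta$ of a balanced word of length $\eta^{-O(1)}$.
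\end{enumerate}
\end{lemma}
\begin{proof}
In an orthonormal basis of $\g$, the map $\Phi$ is an analytic embedding into $[-1,1]^{qD^2}$. The nearest-point projection onto its image is analytic near that image. Each of $\cos\theta_j$ and $\sin\theta_j$ can thus be written as $\phi\circ\Phi$, with $\phi$ analytic near $\Phi(\mathbb{T}^m)$.

We first approximate $\phi$ by polynomials. Fix a small $r>0$. For $y$ within sup-distance $r$ of the image, let $T_y$ be the degree-$n$ Taylor polynomial of $\phi$ at $y$. It has coefficient sum $e^{O(n)}$ and error $O(e^{-n})$ within distance $r$ of $y$. For other $y$ put $T_y=0$. Let $y(z)$ be the average of $J$ independent sign vectors whose coordinates are independent with means $z_i$, and set $\pi_n(z)=\mathbb{E}\,T_{y(z)}(z)$. By Hoeffding's inequality, $y(z)$ is farther than $r$ from $z$ with probability $O(e^{-Jr^2/2})$. Taking $J$ to be a large multiple of $n$, we get a polynomial $\pi_n$ of degree $O(n)$ and coefficient sum $e^{O(n)}$ that is within $O(e^{-n})$ of $\phi$ on the image.

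The $k$th Fourier coefficient of $(\pi_n-\phi)\circ\Phi$ is thus $O(e^{-n})$. It is also at most $e^{O(n)-\sigma|k|}$, where $\sigma>0$ is a fixed width at which $\Phi$ has finite norm. A weighted geometric mean of these two bounds gives $\norm{(\pi_n-\phi)\circ\Phi}_{\rho_1}=O(e^{-n/2})$ for some $\rho_1>0$ depending only on the oracles. Substituting these approximations into $p$ gives a $\g$-valued polynomial in $\Phi$ with the same orders of degree, coefficient sum, and error.

For any $B\in\End(\g)$ we have $B_{ab}\cdot1=\sum_eE_{ea}BE_{be}$, with matrix units now taken in $\End(\g)$. Multiplication by a coordinate of $\Phi$ is therefore a fixed linear combination of the operators $\Ad(uW_iu')$, with $u,u'\in\mathcal{U}$. Expanding all monomials gives a sum as in (a) with error $O(e^{-n/2})$. It has $e^{O(n)}$ terms, with $|Q_i|=O(n)$ and $|z_i|\le e^{O(n)}$.

For (b), let $v=\prod_iQ_ix_iQ_i^{-1}$, where $x_i$ is a gate word within $t^{-2}$ of $e^{z_i/t}$, and $t=\lceil e^{Cn}\rceil$ with $C$ large. Each $\Ad(Q_i)$ has norm $e^{O(n)}$, so Lem.~\ref{lem:prod} gives $t\log v=p+O(e^{-n/2})$. Thus $v^t$ has length $e^{O(n)}$ and is within $O(e^{-n/2})$ of $e^p$.
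\end{proof}

From now on fix any $0<\rho_0\le\min(\rho_1,1/(2m))$. If $p$ has degree at most $2B$ in each variable, then
\begin{equation}\label{eq:widen}
\norm{p}_{\rho_0}\le e^{B}\norm{p}_\rho\qquad(0<\rho\le\rho_0).
\end{equation}

\begin{definition}[Cost functions]
For $\rho\le\rho_0$, let $L_\rho(N)$ be the least $L$ such that, for every $h\in\g_{\rho_0}$ with $\norm{h}_{\rho_0}\le1$, some balanced word $w$ has $|w|\le L$ and $\norm{w-e^h}_\rho\le e^{-N}$. Let $\mu_\rho(t)$ be the least $L\ge1$ such that each $Z_j$ is within $t^{-2}$, in $\norm{\cdot}_\rho$, of a balanced word of length at most $L$.
\end{definition}

By (\ref{eq:Z}) and Lem.~\ref{lem:slow}, for $t\ge2$,
\begin{equation}\label{eq:mu}
\mu_{\rho_0}(t)\le t^{O(1)},\qquad \mu_\rho(t)\le CL_\rho(C\log t).
\end{equation}

\begin{lemma}[Frames of words]\label{lem:frame}
Let $\rho\le\rho_0$, and let $B,R\ge1$ be integers with $BR$ sufficiently large. There are words $P_\nu$ and weights $1\le\omega_\nu\le e^{BR}$, indexed by an ordered set of size $O(R^m)$, with the following properties.
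\begin{enumerate}[label=(\alph*)]
\item $\norm{\Ad(P_\nu)f}_{\rho'}\le C\omega_\nu\norm{f}_{\rho'}$ for all $f$ and all $\rho'\le\rho$.
\item Each $h\in\g_\rho$ can be written exactly as $h=\sum_\nu\Ad(P_\nu)p_\nu+g$. Here $p_\nu,g\in\g_\rho$ depend linearly on $h$, each $p_\nu$ has degree at most $2B$ in each variable, and
\[
\sum_\nu\omega_\nu\norm{p_\nu}_\rho+\norm{g}_\rho\le C\norm{h}_\rho,\qquad
\norm{g}_{\rho/2}\le Ce^{-\rho BR}\norm{h}_\rho.
\]
\item For any words $w_\nu$, the \emph{sweep} $\prod_\nu P_\nu w_\nu P_\nu^{-1}$ has length at most $\sum_\nu|w_\nu|+CBR^m\mu_\rho(BR)$ after cancellation.
\end{enumerate}
For $B=1$ the frame can be chosen so that all $p_\nu$ are constants. We call this a \emph{constant frame}.
\end{lemma}
\begin{proof}
Choose $u_1,\dots,u_D\in\mathcal{U}$ so that the $\Ad(u_a)X_0$ form a basis of $\g$. Choose balanced words $V_j$ of length at most $\mu_\rho(BR)$ within $\eta=(BR)^{-2}$ of $Z_j$. For $\nu=(a,\beta)$ with $\beta\in\{-R,\dots,R\}^m$, ordered lexicographically, put
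\[
P_\nu=u_aV_1^{B\beta_1}\cdots V_m^{B\beta_m},\qquad \omega_\nu=e^{2\rho B|\beta|}.
\]
Define $P_\nu^0$ in the same way with $Z_j$ in place of $V_j$. Any product of $t$ factors $Z_j^{\pm1}$ has norm at most $3e^{\rho t}$. Expanding in the differences $V_j^{\pm1}-Z_j^{\pm1}$, with $t=B|\beta|\le mBR$, gives
\begin{equation}\label{eq:perturb}
\norm{P_\nu^{\pm1}-(P_\nu^0)^{\pm1}}_\rho\le3e^{\rho t}\big((1+3\eta)^t-1\big)\le C\omega_\nu^{1/2}/(BR).
\end{equation}
This proves (a). For (c), a product $\prod_{\beta=-R}^RV^{B\beta}x_\beta V^{-B\beta}$ needs only $4BR$ copies of $V^{\pm1}$ outside the $x_\beta$. Nesting this over the $m$ coordinates uses $O(BR^m)$ copies.

For (b), write $h=\sum_a\Ad(u_a)(f_aX_0)$ with $f_a$ real, so that
\[
f_aX_0=\sum_k\big(\hat f_a(k)e^{ik\cdot\theta}E_{12}-\text{h.c.}\big).
\]
Write $k=2B\beta+k'$, where $\beta_j$ is $k_j/(2B)$ rounded toward zero. Then $|k|=2B|\beta|+|k'|$. Conjugation by $\prod_jZ_j^{B\beta_j}$ multiplies $E_{12}$ by $e^{2iB\beta\cdot\theta}$. Let $p_{(a,\beta)}(h)$ be the sum of the terms $\hat f_a(k)e^{ik'\cdot\theta}E_{12}-\text{h.c.}$ with the given $\beta$. Let $g(h)$ collect the terms of $h$ with $\max_j|\beta_j|>R$, all of which have $|k|\ge2BR$. This is a decomposition of the required kind for the $P_\nu^0$.

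Now set $\mathcal{S}h=\sum_\nu\Ad(P_\nu)p_\nu(h)+g(h)$. By (\ref{eq:perturb}), $\norm{\mathcal{S}-1}\le C/(BR)\le1/4$ on $\g_\rho$. The functions $p_\nu(\mathcal{S}^{-1}h)$ and $g(\mathcal{S}^{-1}h)$ then satisfy (b).

If $B=1$, the $p_\nu$ lie in a fixed finite-dimensional space. Applying Lem.~\ref{lem:slow}(a) to a basis gives finitely many fixed words $Q_b$ and linear maps $p\mapsto z_b(p)\in\g$ such that $p\mapsto\sum_b\Ad(Q_b)z_b(p)$ is as close to the identity as we wish. Insert this map into the definition of $\mathcal{S}$, keeping $\norm{\mathcal{S}-1}\le1/2$. The words $P_\nu Q_b$, with weights $\omega_\nu$, form a constant frame.
\end{proof}

The decomposition in (b) is exact although the $V_j$ have only inverse-polynomial accuracy. For this reason imitating the $Z_j$ will not affect the total length.

\begin{lemma}[Approximation by sweeps]\label{lem:sweep}
For $\rho\le\rho_0$ and large $N$,
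\[
L_{\rho/2}(N)\le CN^m\big(N^{3/2}+\mu_\rho(CN)\big),
\]
using words with $O(N^m\mu_\rho(CN))$ oracle calls. Consequently
\begin{equation}\label{eq:crude}
\mu_{\rho_0/2}(t)\le(\log t)^{O(1)},\qquad L_{\rho_0/4}(N)\le CN^{m+3/2}
\end{equation}
for large $t$ and $N$.
\end{lemma}
\begin{proof}
Since $e^h=(e^{h/k})^k$, we may assume that $\norm{h}_\rho$ is below a small constant. Take a constant frame with $R=\lceil2N/\rho\rceil$, and let $z_\nu(f),g(f)$ be the decomposition of $f\in\g_\rho$. Define
\[
\Psi(f)=\log\Big[\Big(\prod_\nu P_\nu e^{z_\nu(f)}P_\nu^{-1}\Big)e^{g(f)}\Big].
\]
By Lems.~\ref{lem:prod} and \ref{lem:frame}, the map $\Psi(f)-f$ vanishes at $0$ and is $\frac12$-Lipschitz on a ball of radius independent of $R$. The contraction principle gives $f$ with $\Psi(f)=h$ and $\norm{f}_\rho\le2\norm{h}_\rho$.

Deleting $e^{g(f)}$ costs $O(e^{-2N})$ at width $\rho/2$. Replace each of the $O(N^m)$ constants $e^{z_\nu(f)}$ by a gate word within $e^{-2N-R}$ of it, of length $O(N^{3/2})$. The total error is $O(N^me^{-2N})$, and Lem.~\ref{lem:frame}(c) gives the length.

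Taking $\rho=\rho_0$ and using (\ref{eq:mu}) gives $L_{\rho_0/2}(N)\le N^{O(1)}$, and hence the first bound in (\ref{eq:crude}). Taking $\rho=\rho_0/2$ then gives the second.
\end{proof}

To go further we correct errors in rounds. The following object plays the role of the shrinking step in the usual SKT.

\begin{definition}[Correctors]
An \emph{$(n,N)$-corrector} at width $\rho$, with scale $\delta\le e^{-n}$ and cost $T$, assigns to each $h\in\g_\rho$ with $\norm{h}_\rho\le1$ a balanced word $v$ of length at most $T$ and a function $g\in\g_\rho$ such that
\[
\norm{\delta^{-1}\log v-(h-g)}_\rho\le e^{-n},\qquad\norm{g}_\rho\le C,\qquad\norm{g}_{\rho/2}\le e^{-N}.
\]
\end{definition}

\begin{lemma}[Iterating a corrector]\label{lem:iterate}
If such a corrector exists, with $n$ large and $n\le N$, then
\[
L_{\rho/2}(N)\le L_\rho\big(2n+\log(1/\delta)\big)+C\,\frac Nn\,\big(T+N^{3/2}\big).
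\]
\end{lemma}
\begin{proof}
Put $a_j=\delta e^{-(j+1)n/2}$. Given a target $e^h$, choose a balanced word $w_0$ within $\delta e^{-2n}$ of it at width $\rho$. Then $e^h=w_0e^{h_1}$ with $\norm{h_1}_\rho\le a_1$.

Suppose $\norm{h_j}_\rho\le a_j$. Apply the corrector to $h_j/a_j$ to get $v_j$ and $g_j$, and let $w_j=\mathcal{M}_{a_j/\delta,1}(v_j)$. Both $\delta$ and $a_j/\delta$ are at most $e^{-n}$, so Lem.~\ref{lem:gadget}(a) gives
\[
\log w_j=h_j-a_jg_j+O(a_je^{-n})
\]
at width $\rho$. Define $h_{j+1}$ by $e^{h_j}=w_je^{a_jg_j}e^{h_{j+1}}$. By Lem.~\ref{lem:prod}, $\norm{h_{j+1}}_\rho\le Ca_je^{-n}\le a_{j+1}$.

After $J=\lceil2N/n\rceil$ rounds we have the exact identity
\[
e^h=w_0\Big(\prod_{j=1}^Jw_je^{a_jg_j}\Big)e^{h_{J+1}}.
\]
Delete $e^{h_{J+1}}$ and all the factors $e^{a_jg_j}$. At width $\rho/2$ this costs at most $C(a_{J+1}+e^{-N}\sum_ja_j)\le e^{-N}$. Each remaining $w_j$ with $j\ge1$ has length $O(T+N^{3/2})$, because $\log(\delta/a_j)=O(N)$.
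\end{proof}

Keeping the tails $g_j$ as exact factors until the end means that the width is halved only once, however many rounds are used.

\begin{lemma}[Raising the precision]\label{lem:raise}
Let $\rho\le\rho_0/2$, let $n$ be a large integer, and let $n\le N\le n^{4/3}$. Then
\[
L_{\rho/2}(N)\le C\,(N/n)^{m+1}\big(L_\rho(6n)+n^2\big).
\]
\end{lemma}
\begin{proof}
We build an $(n,N)$-corrector. Take the frame with $B=n$ and $R=\lceil2N/(\rho n)\rceil$, and write $h=\sum_\nu\Ad(P_\nu)p_\nu+g$. The function $g$ satisfies the required bounds. Put $\zeta=e^{-2n}$. By (\ref{eq:widen}), $\norm{\zeta\omega_\nu p_\nu}_{\rho_0}\le Ce^{-n}\le1$. So there are balanced words $v_\nu$ of length at most $L_\rho(4n)$ such that, at width $\rho$,
\[
\log v_\nu=\zeta\omega_\nu p_\nu+O(\zeta^2),\qquad
\log\mathcal{M}_{\zeta/\omega_\nu,1}(v_\nu)=\zeta^2p_\nu+O(\zeta^3/\omega_\nu).
\]
Let $v$ be the sweep of the words $\mathcal{M}_{\zeta/\omega_\nu,1}(v_\nu)$. By Lems.~\ref{lem:prod} and \ref{lem:frame}(a),
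\[
\log v=\zeta^2(h-g)+O(R^{2m}\zeta^3).
\]
As $R=O(n^{1/3})$, this is a corrector with scale $\delta=e^{-4n}$. Since $\log\omega_\nu=O(N)$, its cost is
\[
T\le CR^m\big(L_\rho(4n)+N^{3/2}+n\mu_\rho(nR)\big)\le C(N/n)^m\big(L_\rho(4n)+n^2\big),
\]
where we used (\ref{eq:crude}) and $N^{3/2}\le n^2$. Now apply Lem.~\ref{lem:iterate}.
\end{proof}

\begin{remark}[The exponent without Thm.~\ref{thm:br}]\label{rem:nobr}
If $L_\rho(n)=O(n^{m+1+\kappa})$, then Lem.~\ref{lem:raise} with $n=\lceil N^{3/4}\rceil$ gives $L_{\rho/2}(N)=O(N^{m+1+3\kappa/4})$. Starting from (\ref{eq:crude}), finitely many steps reach any exponent above $m+1$. Each step loses a constant factor, so exponent exactly $m+1$ needs an optimal starting point at a precision polynomially related to $N$. The next lemma provides one.
\end{remark}

\begin{lemma}[Optimal length at one precision]\label{lem:seed}
Let $\ell$ be large, let $s$ be given by Lem.~\ref{lem:digits}, and let $N=s^{3/2}$. Then $L_{\rho_0/8}(N)\le CN^{m+1}$.
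\end{lemma}
\begin{proof}
Put $\rho=\rho_0/4$. We build an $(s,N)$-corrector of cost $O(N^ms)$ and scale $e^{-O(s)}$. Errors are measured at width $\rho$.

\emph{Step 1: a template with one slot per coefficient.} Take an outer frame $(P_\nu,\omega_\nu)$ at width $\rho$, with $B=s$ and $R=\lceil2N/(\rho s)\rceil=O(\sqrt s)$. Take an inner constant frame $(P'_\kappa)$ at width $2\rho$, with $R'=\lceil4s/\rho\rceil$. Set
\[
J_\nu=1+\lceil(\log\omega_\nu)/s\rceil=O(\sqrt s),\qquad \lambda_\nu=\norm{y_{J_\nu}-I}.
\]
By Lem.~\ref{lem:digits}(a),
\begin{equation}\label{eq:match}
e^{-3s}\le\lambda_\nu\omega_\nu\le1,\qquad |y_{J_\nu}|=O(s\ell).
\end{equation}
Let $\Gamma_\nu$ be the rough rescaling built from $y_{J_\nu}$, with linear part $A_\nu$. For an array $z=(z_{\nu\kappa})$ of elements of $\g$, write $|z|_\infty=\max|z_{\nu\kappa}|$ and define
\begin{align*}
\Theta(z)&=\prod_\nu P_\nu\,\Gamma_\nu\Big(\prod_\kappa P'_\kappa e^{z_{\nu\kappa}}(P'_\kappa)^{-1}\Big)P_\nu^{-1},\\
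\mathcal{T}z&=\sum_\nu\Ad(P_\nu)\,A_\nu\sum_\kappa\Ad(P'_\kappa)z_{\nu\kappa}.
\end{align*}
There are $O(N^m)$ slots. Each $\Ad(P'_\kappa)$ has norm $e^{O(s)}$. In the outer product, the factor $\lambda_\nu$ from $\Gamma_\nu$ offsets the factor $\omega_\nu$ from $\Ad(P_\nu)$, in both the linear term and the remainder. Lems.~\ref{lem:prod} and \ref{lem:gadget}(b) therefore give a constant integer $b\ge D+5$ such that
\begin{equation}\label{eq:template}
\norm{\mathcal{T}z}_\rho\le e^{bs}|z|_\infty,\qquad
\norm{\log\Theta(z)-\mathcal{T}z}_\rho\le e^{bs}|z|_\infty^2\quad\text{if }|z|_\infty\le e^{-bs}.
\end{equation}
By (\ref{eq:crude}) and $s\le\ell^{C_1}$, the values of $\mu$ for both frames are $O(\ell)$. So if every $e^{z_{\nu\kappa}}$ is a gate word of length $O(\ell)$, then $\Theta(z)$ is a balanced word with
\begin{equation}\label{eq:templen}
|\Theta(z)|\le CR^m(s^m\ell+s\ell)=O(N^m\ell).
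\end{equation}

\emph{Step 2: ideal coefficients.} Given $\norm{h}_\rho\le1$, write $h=\sum_\nu\Ad(P_\nu)p_\nu+g$ in the outer frame. Again $g$ satisfies the required bounds. By (\ref{eq:match}) and (\ref{eq:widen}), $\norm{A_\nu^{-1}p_\nu}_{2\rho}\le Ce^{4s}$. The inner frame then gives
\[
A_\nu^{-1}p_\nu=\sum_\kappa\Ad(P'_\kappa)z_{\nu\kappa}+g_\nu,\qquad |z|_\infty\le e^{bs},\qquad\norm{g_\nu}_\rho\le e^{-3s}.
\]
It follows that $\norm{\mathcal{T}z-(h-g)}_\rho\le CR^me^{-3s}\le e^{-2s}$.

\emph{Step 3: replacing coefficients by digits.} Take $\zeta$ and $S$ from Lem.~\ref{lem:digits}(b) with $K=4b+3$. Apply Lem.~\ref{lem:weights} with $K_1=2b+2$ to every entry of $e^{-bs}z$, and divide the weights by $e^{bs}$. We obtain $r=O(s/\ell)$ numbers $t_i\in[-1,1]$, \emph{the same for all entries}, and arrays $\sigma_i$ with entries in $\Ad(\mathcal{U})S$, such that
\[
\Big|z-e^{2bs}\sum_it_i\sigma_i\Big|_\infty\le e^{-(b+2)s}.
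\]
Since $\mathcal{T}$ is linear, (\ref{eq:template}) and Step 2 give
\begin{equation}\label{eq:layers}
\Big\lVert e^{2bs}\sum_it_i\,\mathcal{T}\sigma_i-(h-g)\Big\rVert_\rho\le2e^{-2s}.
\end{equation}
Now define
\[
v=\prod_{i=1}^r\mathcal{M}_{\zeta,t_i}\big(\Theta(\zeta\sigma_i)\big),\qquad\delta=\zeta^2e^{-2bs}.
\]
Every slot holds a gate word of length $O(\ell)$, so $v$ is a balanced word. By (\ref{eq:template}) and Lem.~\ref{lem:gadget}(a), its $i$th factor has logarithm $\zeta^2t_i\mathcal{T}\sigma_i+O(e^{2bs}\zeta^3)$. Lem.~\ref{lem:prod} then gives
\[
\delta^{-1}\log v=e^{2bs}\sum_it_i\,\mathcal{T}\sigma_i+O(r^2e^{4bs}\zeta).
\]
The last term is $O(s^2e^{-3s})$. With (\ref{eq:layers}), the total error is below $e^{-s}$, as required.

\emph{Step 4: the length.} Each of the $r$ precise rescalings adds $O(s^{3/2})=O(N)$ gates. By (\ref{eq:templen}), the corrector has cost
\[
T\le Cr(N^m\ell+N)=O(N^ms).
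\]
Also $N^{3/2}=s^{9/4}\le Ns$. Lem.~\ref{lem:iterate} and (\ref{eq:crude}) now give
\[
L_{\rho/2}(N)\le Cs^{m+3/2}+C(N/s)N^ms=O(N^{m+1}).\qedhere
\]
\end{proof}

\begin{theorem}[The optimal upper bound]\label{thm:main}
Let $\Sigma$ be regular. There is $C=C(\Sigma,\tau,M)$ such that, for $\varepsilon\in(0,1/2)$, every $F\in\mathcal{F}(\tau,M)$ is within $\varepsilon$ of a word of length at most $C\log^{m+1}(1/\varepsilon)$.
\end{theorem}
\begin{proof}
\emph{Reduction to exponentials.} Subdividing a null-homotopy writes any $F$ in the class as a product of exponentials of continuous $\g$-valued functions. These functions can be approximated by trigonometric polynomials. The class is totally bounded in the uniform norm, by Arzel\`a--Ascoli. So there is a finite list of products $G_i$ of exponentials of trigonometric polynomials such that each $F$ lies within a small constant of some $G_i$.

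By Cauchy's estimates, $G_i^{-1}F$ stays close to $I$ on a complex strip whose width does not depend on $F$. Hence $\norm{\log(G_i^{-1}F)}_{\rho_0}\le C$ once $\rho_0$ is small enough. Fix such a $\rho_0$. Every $F$ is then a product of boundedly many factors $e^h$ with $\norm{h}_{\rho_0}\le1$. Uniform errors add under products of unitaries, so it suffices to show that $L_{\rho_*}(N)=O(N^{m+1})$ for one fixed $\rho_*>0$.

\emph{Reaching every precision.} For large $N$, take $\ell=\lfloor N^{1/(2C_1)}\rfloor$ and let $s$ be given by Lem.~\ref{lem:digits}. Then $N_0=s^{3/2}$ lies in $[N^{c_2},N]$ for a constant $c_2>0$. Lem.~\ref{lem:seed} gives $L_{\rho_0/8}(N_0)\le CN_0^{m+1}$.

Let $N_{j+1}=\min(N,N_j^{5/4})$. Lem.~\ref{lem:raise}, with $n=\lfloor N_j/6\rfloor$, shows that for $\rho\le\rho_0/8$
\[
\frac{L_{\rho/2}(N_{j+1})}{N_{j+1}^{m+1}}\le C\Big(\frac{L_\rho(N_j)}{N_j^{m+1}}+1\Big).
\]
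After $j_*=\lceil\log_{5/4}(1/c_2)\rceil$ steps we have $N_{j_*}=N$. Since $j_*$ does not depend on $N$, the claim holds with $\rho_*=2^{-3-j_*}\rho_0$.
\end{proof}

\section{Lower bounds and particular QSP ans\"atze}\label{sec:lower}

\noindent We now show that neither the rate nor the hypothesis of Thm.~\ref{thm:main} can be improved, and then specialize to the standard oracles.

\begin{theorem}[Matching lower bounds]\label{thm:lower}
For any instruction set there are $c>0$ and $F\in\mathcal{F}(\tau,M)$ such that the following hold for all small $\varepsilon$. Every word within $\varepsilon$ of $F$ has length at least $c\log^{m+1}(1/\varepsilon)$. Every product of oracles, their inverses, and \emph{arbitrary} constant elements of $\SU(d)$ that is within $\varepsilon$ of $F$ makes at least $c\log^m(1/\varepsilon)$ oracle calls.
\end{theorem}
\begin{proof}
Let $F=e^{fX_0}$, where
\begin{equation}\label{eq:random}
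f(\theta)=\gamma\sum_{k\in\mathbb{Z}_{>0}^m}t_ke^{-2\tau|k|}\cos(k\cdot\theta)
\end{equation}
and the $t_k$ are independent and uniform in $[-1,1]$. For a small fixed $\gamma>0$ we have $|f|\le\min(1,\log M)$ on the strip of width $\tau$, so $F\in\mathcal{F}(\tau,M)$.

Let $\varepsilon=e^{-N}$ with $N$ a large integer. If $F$ lies in a given uniform ball of radius $2\varepsilon$, then $f$ lies in a given ball of radius $C\varepsilon$. Each $t_k$ with $|k|\le N/(4\tau)$ is then confined to an interval of length $Ce^{-N/2}$. There are $\Omega(N^m)$ such $k$, so the ball has probability at most $e^{-c_3N^{m+1}}$ for some $c_3>0$.

There are at most $(|\Sigma|+1)^L$ words of length at most $L$. Products with at most $Q$ oracle calls and arbitrary constants are covered by $(2q+1)^Q(CQ/\varepsilon)^{D(Q+1)}$ balls of radius $\varepsilon$, as one sees by discretizing their $Q+1$ constants. For $L=cN^{m+1}$ and $Q=cN^m$, with $c$ small, both counts are at most $e^{c_3N^{m+1}/2}$. By a union bound and the Borel--Cantelli lemma, almost every $F$ satisfies both claims for all large integers $N$. Monotonicity in $\varepsilon$ gives the remaining values.
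\end{proof}

\begin{theorem}[Irregular oracles]\label{thm:irregular}
If $\Phi$ is not injective, some $F\in\mathcal{F}(\tau,M)$ is not a uniform limit of words. If $d\Phi$ has a kernel at some point, some $F\in\mathcal{F}(\tau,M)$ needs $\Omega(\varepsilon^{-1/2})$ oracle calls.
\end{theorem}
\begin{proof}
Suppose $\Phi(\theta')=\Phi(\theta'')$ with $\theta'_j\ne\theta''_j$ modulo $2\pi$. Then $w(\theta'')w(\theta')^{-1}$ is scalar for every word, and hence for every limit of words. This fails for $F=\exp(\gamma(1-\cos(\theta_j-\theta'_j))X_0)$ with $\gamma>0$ small.

Suppose $\partial_v\Phi(\theta')=0$ with $v_j\neq0$. Since $\g$ has trivial center, $\partial_vW_i(\theta')=0$ for all $i$. A word with $Q$ oracle calls has second derivatives $O(Q^2)$, so $\norm{w(\theta'+tv)-w(\theta')}\le CQ^2t^2$. For small $t>0$, the target $F=\exp(\gamma\sin(\theta_j-\theta'_j)X_0)$ moves by at least $ct$ between these points. An $\varepsilon$-approximation therefore satisfies $ct\le2\varepsilon+CQ^2t^2$. Taking $t=4\varepsilon/c$ gives the bound.
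\end{proof}

\begin{example}[Dense but inefficient]
Let $W(\theta)=\exp(i(\theta-\sin\theta)\sigma_x/2)$. This is the standard oracle composed with a homeomorphism of the circle. Analytic loops are dense among continuous ones, so Thm.~\ref{thm:main} for the standard oracle shows that words in $W$ and $\mathcal{G}$ approximate every continuous loop in $\SU(2)$. Yet $W'(0)=0$, so some analytic loops need length $\Omega(\varepsilon^{-1/2})$. For functions, then, density alone does not imply efficiency.
\end{example}

\begin{theorem}[Oracle length]\label{thm:oracle}
Let $N=\log(1/\varepsilon)$ be large. For the standard oracles, every $F\in\mathcal{F}(\tau,M)$ is within $\varepsilon$ of a word with $O(N^m)$ oracle calls and $O(N^{m+\alpha})$ gates, for any $\alpha$ allowed in Thm.~\ref{thm:kup}. If the gates have algebraic entries, one may take $\alpha=1$, and then both counts are optimal at once. For any regular instruction set, $N^m(\log N)^{O(1)}$ oracle calls suffice.
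\end{theorem}
\begin{proof}
Reduce to exponentials as in Thm.~\ref{thm:main}. The last claim is Lem.~\ref{lem:sweep} at width $\rho_0/2$, combined with (\ref{eq:crude}).

For the standard oracles, $Z_j=HW_j^2H^{-1}$ for a constant $H\in\SU(2)$. Temporarily allow arbitrary constants as letters, and take $V_j=Z_j$ in Lem.~\ref{lem:frame}. The proof of Lem.~\ref{lem:sweep} then gives an $\varepsilon/2$-approximation with $O(N^m)$ letters. Replace each constant by a gate word to accuracy $c\varepsilon/N^m$. This takes $O(N^\alpha)$ gates by Thm.~\ref{thm:kup}. For algebraic gates, every element of $\SU(2)$ is within $e^{-n}$ of a gate word of length $O(n)$ \cite{bg08,hrc02}, so $O(N)$ gates suffice.
\end{proof}

\begin{corollary}[The exponent for standard QSP is two]\label{cor:standard}
Let $W(x)=e^{i\arccos(x)\sigma_x}$, and let $\mathcal{G}\subset\SU(2)$ be any gate set as in Def.~\ref{def:ins}. Let $f:[-1,1]\to[-1,1]$ have definite parity and be analytic on a neighborhood of $[-1,1]$. Then there is a word $w$ of length $O(\log^2(1/\varepsilon))$, with a constant depending on $f$ and $\mathcal{G}$, such that
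\[
\sup_{x\in[-1,1]}\big|\mathrm{Im}\,\langle0|w(x)|0\rangle-f(x)\big|\le\varepsilon.
\]
For some such $f$, length $\Omega(\log^2(1/\varepsilon))$ is necessary.
\end{corollary}
\begin{proof}
Put $x=\cos(\theta/2)$. The function $1-f^2$ is nonnegative, analytic, and $2\pi$-periodic in $\theta$. Unless it vanishes identically, it has finitely many zeros on the circle, all of even order. Dividing out the factors $|e^{i\theta}-e^{i\theta_j}|^2$ leaves a positive analytic function, which has an analytic square root. So in all cases $1-f^2=|a|^2$ for a periodic, real-analytic, complex-valued function $a$. If $f$ is odd, replace $a$ by $e^{i\theta/2}a$. Set
\[
F=(\mathrm{Re}\,a)\,I+i(\mathrm{Im}\,a)\,\sigma_x+if\sigma_z\in\SU(2).
\]
Then $\mathrm{Im}\,\langle0|F|0\rangle=f$. For even $f$ the function $F$ is periodic, and for odd $f$ the function $FW^{-1}$ is periodic. As $\SU(2)$ is simply connected, Thm.~\ref{thm:main} applies.

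For the lower bound, use (\ref{eq:random}) with $m=1$. Since $\cos(k\theta)$ is the Chebyshev polynomial $T_{2k}(x)$, this $f$ is even and analytic near $[-1,1]$. The probability bound in Thm.~\ref{thm:lower} holds for balls of scalar functions as well, and each word determines one such ball.
\end{proof}

\section{Discussion and outlook}

\noindent For analytic targets and periodic analytic oracles, the Solovay--Kitaev problem for QSP has a complete answer. If the oracles embed the signal torus up to phase, the optimal word length is $\Theta(\log^{m+1}(1/\varepsilon))$. If they do not, no polylogarithmic bound holds. The choice of universal gate set affects only the constant.

Approximating functions is in this respect more tractable than approximating single gates. We do not obtain exponent $1$ for one gate, because the weights in Lem.~\ref{lem:weights} must themselves be synthesized. A function has enough coefficients to share that cost.

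\subsection{Open problems}

\begin{enumerate}[label=(\arabic*)]
\item Thm.~\ref{thm:main} is an existence result. It uses a closest pair in an exponentially large set and a nonconstructive choice of digits, and we have not estimated its constants. Can words of optimal length be found in polynomial time?
\item For nonalgebraic gates, our words of optimal total length differ from our words of optimal oracle length. Can one word achieve both bounds?
\item We require periodic oracles. This covers standard QSP on $[-1,1]$, but not an arbitrary analytic oracle defined only on an interval. Does the same rate hold on signal spaces with boundary? What is the exact word length for Lipschitz classes?
\item Our rescaling operations and sweeps use inverses. Can inverse-free methods \cite{bsz26} remove them without changing the exponent?
\end{enumerate}

\end{document}
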